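\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bs}{\backslash}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Th}{Th}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\begin{document}

\title{The Decision Problem for Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine the Turing degree of the first-order theory of the Bruhat order for every Coxeter system of finite rank. Exactly three degrees occur. For an irreducible system, the theory is decidable in finite and affine type, has degree $\zero''$ in compact hyperbolic type, and is equivalent to true arithmetic in all other types. The upper bounds use finite automata. The lower bounds use the geometry of covers in hyperbolic Coxeter groups.

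\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Th(W)$ be the set of first-order sentences true in the Bruhat order $(W,\leq)$. The language contains only the order. One can say in it, for instance, that a given finite poset occurs as an interval, or that only finitely many elements have at most $k$ covers. The decision problem asks whether an algorithm can settle all such statements and, if not, how unsolvable they are.

The answer is known for two close relatives of Bruhat order. Kuske \cite{Ku} proved that small fragments of the theory of the subword order are undecidable, and Kudinov, Selivanov, and Yartseva \cite{KSY} proved that the full theory is equivalent to true arithmetic. Wires \cite{Wi} interpreted arithmetic in Young's lattice. In the other direction, Kuske and Zetzsche \cite{KZ} proved decidability for the subword order on a bounded context-free language.

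For Coxeter groups, model-theoretic work such as \cite{MPS} concerns the group law. The closest result about the order is due to Barkley and Gaetz \cite{BG}: an irreducible $W$ has finitely many types of intervals of each length if and only if it is finite or affine. We know of no earlier statement or treatment of the decision problem for Bruhat order. We solve it in all types.

Write $\zero''$ for the Turing degree of the set of true $\Pi_2$ sentences of arithmetic, and $\zero^{(\omega)}$ for the degree of the set of all true sentences.

\begin{thm}(Theorem \ref{main} below)
Let $(W,S)$ be a Coxeter system of finite rank.
\begin{enumerate}
\item If every irreducible component is finite or affine, then $\Th(W)$ is decidable.
\item If every irreducible component is finite, affine, or compact hyperbolic, and at least one is compact hyperbolic, then $\Th(W)$ has degree $\zero''$.
\item In all other cases $\Th(W)$ has degree $\zero^{(\omega)}$.
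\end{enumerate}
\end{thm}

\begin{ex}
For the triangle group $(2,3,m)$, the theory is decidable if $m\leq 6$, has degree $\zero''$ if $7\leq m<\infty$, and has degree $\zero^{(\omega)}$ if $m=\infty$.
\end{ex}

The second case shows that the usual route to undecidability, an interpretation of arithmetic, is not always available.

\begin{cor}(Corollary \ref{noarith} below)
The Bruhat order of a compact hyperbolic Coxeter group does not interpret $(\N,+,\times)$ and does not define the group law, even with parameters.
\end{cor}

Instead, we code finite initial segments of arithmetic on the atoms of Boolean intervals. Two things are needed for this. We must move atoms from one interval to another by a fixed formula, despite the braid relations. We must also be able to say that the coded segments become arbitrarily long, and for that we count covers.

\begin{thm}(Theorem \ref{proper} below)
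In a hyperbolic Coxeter group, only finitely many elements have at most $k$ covers, for each $k$.
\end{thm}

\section{Background}

We refer to \cite{BB} and \cite{H} for standard facts about Coxeter groups. We write $[m]=\{1,\dots,m\}$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$ and $W^J$ the set of elements with no right descent in $J$. We call $y$ a \textbf{cover} of $x$ if $x<y$ and $\ell(y)=\ell(x)+1$. The \textbf{atoms} of $[u,w]$ are the covers of $u$ that lie in this interval.

\subsection{Products and Residuals}

A product of elements of $W$ is \textbf{reduced} if its length is the sum of the lengths of its factors. If $w=xy$ is reduced, then $x$ is a \textbf{prefix} and $y$ is a \textbf{suffix} of $w$. Let $\Inv(w)$ be the set of positive roots $\alpha$ with $w^{-1}\alpha<0$. Then $x$ is a prefix of $w$ if and only if $\Inv(x)\subseteq\Inv(w)$, and $xy$ is reduced if and only if $\Inv(x^{-1})\cap\Inv(y)=\emptyset$. Inversion preserves Bruhat order, so each statement has a \textbf{mirror} in which left and right are exchanged.

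Let $*$ be the Demazure product, the associative product with $s*x=\max(x,sx)$ for $s\in S$. It is increasing in each argument and agrees with the group law on reduced products. Moreover, $x*y$ can be written as a reduced product $x'y$ with $x'\leq x$, and as a reduced product $xy'$ with $y'\leq y$.

Put $s\bs x=\min(x,sx)$. For a reduced word $v=s_1\cdots s_k$, define the \textbf{residual}
$$v\bs x=s_k\bs(\cdots(s_1\bs x)).$$
Define $x/v$ by the mirror rule, reading $v$ from right to left. The lifting property and induction on $k$ give
\begin{equation}\label{adj}
x\leq v*y\iff v\bs x\leq y,\qquad\qquad x\leq y*v\iff x/v\leq y.
\end{equation}
In particular, residuals do not depend on the reduced word. We will use the following consequences and their mirrors.
\begin{itemize}
\item $(v*v')\bs x=v'\bs(v\bs x)$, and $v\leq v'$ implies $v'\bs x\leq v\bs x$.
\item $x$ is a reduced product $t\cdot(v\bs x)$ with $t\leq v$.
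\item $v\bs(vy)=y$ if $vy$ is reduced.
\end{itemize}

\subsection{Hyperbolic Groups}

An irreducible system is finite or affine exactly when its standard bilinear form is positive semidefinite. We call a system \textbf{hyperbolic} if its form is not positive semidefinite, but the form of every proper standard parabolic subgroup is. It is \textbf{compact hyperbolic} if, in addition, all these subgroups are finite. By minimality, every irreducible system that is neither finite nor affine has a hyperbolic standard parabolic subgroup.

The form of a hyperbolic system is nondegenerate. Otherwise, adding a vector of the radical to a vector of negative norm would make one of its coordinates zero. So this is the notion of \cite[\S 6.8]{H}. The group acts on a hyperbolic space of dimension $|S|-1\geq2$ as a discrete reflection group, and its fundamental chamber $C$ is a simplex of finite volume. The roots in $\Inv(w)$ correspond to the walls separating $C$ from $wC$, and we identify the two.

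If the group is not compact, then $W_J$ is infinite for some $J=S-\{s\}$. An affine component of $J$ together with $s$ is not positive semidefinite, so $W_J$ is irreducible affine. Place its ideal vertex at infinity in the upper half-space. Then $W_J$ acts as a discrete Euclidean reflection group with a compact fundamental simplex $D$. The wall $H_s$ of $s$ is a hemisphere, and $C$ is the region over $D$ and above $H_s$.

We use two more standard facts. In a fixed dimension at least two, hyperbolic simplices, ideal vertices allowed, have bounded volume \cite[Ch.~11]{R}. For a discrete group of finite covolume, the pairs of endpoints of axes of loxodromic elements are dense among all pairs of boundary points \cite[\S 8.2]{Gr}.

\subsection{Cubes}

\begin{definition}
A \textbf{cube} is a map $X$ from the subsets of $[m]$ to $W$ such that $\ell(X(A))=\ell(X(\emptyset))+|A|$, and $X(A)\leq X(B)$ if and only if $A\subseteq B$. For two maps $X,Y$ on the subsets of $[m]$, write $X\to Y$ if
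$$X(A)\leq Y(B)\iff A\subseteq B.$$
Two cubes are \textbf{adjacent} if $X\to Y$ or $Y\to X$. They are \textbf{$K$-linked} if they are joined by a sequence of $K$ adjacencies.
\end{definition}

Every cube is adjacent to itself, so $K$ may always be increased. If $X$ and $Y$ are increasing maps with the required lengths and $X\to Y$, then both are cubes.

\begin{lem}\label{cube}
The image of a cube $X$ is the whole interval $[X(\emptyset),X([m])]$. If $X$ and $Y$ are adjacent, then the atoms $X(\{i\})$ and $Y(\{j\})$ are comparable if and only if $i=j$.
\end{lem}

\begin{proof}
Bruhat intervals are shellable, and those of length two have four elements \cite[\S 2.7]{BB}. By the first fact, any two maximal chains are connected by changing one element at a time. By the second, such a change cannot take a chain out of the image of $X$.

Now suppose $X\to Y$. We have $X(\{i\})\leq Y(\{j\})$ exactly when $i=j$. If $Y(\{j\})\leq X(\{i\})$, then $X(\{j\})\leq X(\{i\})$, so again $i=j$.
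\end{proof}

\section{Upper Bounds for the Theory}

The order $(W,\leq)$ is computable, so $\Th(W)$ always has degree at most $\zero^{(\omega)}$. We improve this in two cases.

\subsection{Finite and Affine Groups}

The next argument parallels the one for bounded languages in \cite{KZ}.

\begin{prop}\label{tame}
If every component of $W$ is finite or affine, then $(W,\leq)$ is interpretable in Presburger arithmetic. Hence $\Th(W)$ is decidable.
\end{prop}

\begin{proof}
The group has a normal subgroup $\Z^d$ of finite index. Choose a set $F$ of coset representatives containing $e$, and identify $W$ with $\Z^d\times F$. Right multiplication by $s\in S$ has the form $(t,f)\mapsto(t+c,f')$, where $c$ and $f'$ depend only on $f$ and $s$.

Reduced words form a regular language \cite{BH}. By the subword property, the set of pairs $x\leq y$ is the image in $W\times W$ of a regular language over the letters $(e,s)$ and $(s,s)$. Take an automaton for this language and record the two $F$-components in its states. The two translation components are then sums of vectors attached to the transitions. By Parikh's theorem \cite{P}, the set of such sums over the paths from the initial state to a given state is semilinear, and so is Presburger definable.
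\end{proof}

\subsection{Compact Hyperbolic Groups}

\begin{thm}\label{upper}
If $W$ is compact hyperbolic, then $\Th(W)$ is computable from $\zero''$. This remains true with constants for the elements of $W$.
\end{thm}

The proof rests on a locality lemma in the manner of Gaifman \cite{Ga}. Choose $c\geq2$ so that every element of length at least $c$ has support $S$. Let the \textbf{level} $\lambda(x)$ be the least $n\geq0$ with $\ell(x)<c^{n+1}$. If $\lambda(y)\geq\lambda(x)+2$, then a reduced word for $y$ has $\ell(x)$ consecutive pieces that each contain every generator. Thus
\begin{equation}\label{far}
x\leq y\iff \lambda(y)\geq\lambda(x)+2\ \text{ or }\ \bigl(|\lambda(x)-\lambda(y)|\leq1\text{ and }x\leq y\bigr).
\end{equation}

Call a relation on $W$ \textbf{local}, of radius $r$, if it is decidable and holds only for tuples whose levels differ pairwise by at most $r$. Call it \textbf{global} if it has the form $\chi(\lambda(x_1),\dots,\lambda(x_k))$, where $\chi$ is a first-order formula over $(\N,<)$ with finitely many decidable unary predicates. Decidable relations are understood to be given by algorithms.

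\begin{lem}\label{local}
Every formula over $(W,\leq)$, with constants, is effectively equivalent to a Boolean combination of local and global relations applied to its free variables.
\end{lem}

\begin{proof}
Atomic formulas have this form, by \eqref{far} and because equality and all decidable unary relations are local. It remains to eliminate the quantifier in $\exists y\,\Theta(x_1,\dots,x_k,y)$, where $\Theta$ is such a combination with radii at most $r$. We split into finitely many cases, each described by a global condition.

Case 1: $|\lambda(y)-\lambda(x_i)|>r$ for all $i$. Every local relation involving both $y$ and some $x_i$ is false. Pass to disjunctive normal form and remove from under the quantifier the terms without $y$. What remains has the form
$$\exists y\,\bigl(\alpha(y)\wedge\chi(\lambda(x_1),\dots,\lambda(x_k),\lambda(y))\bigr)$$
with $\alpha$ decidable. Each level is a finite set that we can list, so the set of levels containing a solution of $\alpha$ is decidable. The displayed relation is therefore global.

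Case 2: $\lambda(y)=\lambda(x_i)+t$ for a given $i$ and a given $t$ with $|t|\leq r$. We may also fix the set $I$ of those $j$ with $|\lambda(x_j)-\lambda(x_i)|\leq2r$. In global relations, replace $\lambda(y)$ by $\lambda(x_i)+t$. Local relations involving $y$ and some $x_j$ with $j\notin I$ are false. After passing to disjunctive normal form, the quantifier applies to a decidable condition on $y$ and $(x_j)_{j\in I}$, and $y$ ranges over one level. Together with the bounds on the levels of $(x_j)_{j\in I}$, this gives a local relation of radius $4r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{local}, a sentence is effectively equivalent to a first-order statement about a computable infinite word. By the theorems of B\"uchi and McNaughton \cite{Mc}, we can compute a deterministic finite automaton for which the truth of this statement is determined by the set of states visited infinitely often on the word. For each state this is a $\Pi_2$ question. (This last step is classical in the study of $(\N,<)$ with an extra predicate; see \cite{T}.)
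\end{proof}

\begin{cor}\label{noarith}
If $W$ is compact hyperbolic, then $(W,\leq)$ does not interpret $(\N,+,\times)$ and does not define the group law, even with parameters.
\end{cor}

\begin{proof}
The first claim holds because $\zero^{(\omega)}$ is not computable from $\zero''$. Suppose $xy=z$ is definable, and apply Lemma \ref{local}. The sizes of the levels are unbounded, so there are $x\neq x'$ of the same level that agree on all local relations in the formula involving only the first variable. For $y$ long enough, the formula does not distinguish $(x,y,xy)$ from $(x',y,xy)$, a contradiction.
\end{proof}

\section{Covers and Cubes in Hyperbolic Groups}\label{geom}

In this section $(W_0,S_0)$ is a hyperbolic system. Until \S\ref{long}, all elements belong to $W_0$.

\subsection{Covers}

\begin{thm}\label{proper}
For each $k$, only finitely many elements of $W_0$ have at most $k$ covers.
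\end{thm}

We first need a supply of covers. The following lemma is a form of Dyer's description of covers by extreme rays \cite[Prop.~1.4]{D}. We prove it by pairing a root $\beta$ with $-s_\alpha\beta$ and taking their midpoint, as in Welch's corner test for the double affine order \cite{We}.

\begin{lem}\label{corner}
Let $s\in S_0$. If $u=zz'$, $zs$, and $sz'$ are reduced, then $zsz'$ is a cover of $u$.
\end{lem}

\begin{proof}
Put $\alpha=z\alpha_s$. Then $\alpha>0$ and $u^{-1}\alpha>0$. If $zs\cdot z'$ is not reduced, there is $\gamma\in\Inv(z')$ with $zs\gamma<0$. Here $\gamma\neq\alpha_s$, so $s\gamma>0$. The root $\beta=z\gamma$ lies in $\Inv(u)$, and $-s_\alpha\beta=-zs\gamma$ lies in $\Inv(z)\subseteq\Inv(u)$. The midpoint of these two positive roots is a positive multiple of $\alpha$. Hence $u^{-1}\alpha<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
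Let $Q$ be the union of the closed chambers $zC$, where $z$ runs over the prefixes of $u$. It is the intersection of the half-spaces that are bounded by walls and contain both $C$ and $uC$. Its closure in the Klein model is thus a convex polytope with vertices in the closed ball. Its volume is at least $(\ell(u)+1)\operatorname{vol}(C)$.

Each facet of $Q$ contains a facet of some $zC$ with $u=zz'$ reduced. It therefore lies in a wall $zH_s$ that is not in $\Inv(u)$. It follows that $zs$ and $sz'$ are reduced, so by Lemma \ref{corner} the reflection in this wall takes $u$ to a cover. Different facets give different covers.

If $u$ has at most $k$ covers, then $Q$ has at most $k$ facets. It then has boundedly many vertices and is a union of boundedly many simplices. This bounds its volume, and hence $\ell(u)$.
\end{proof}

\subsection{Barriers}

\begin{definition}
An element $b$ is a \textbf{barrier} if it has support $S_0$, the product $bb$ is reduced, and the following holds: whenever two walls $H,H'$ meet or coincide, some wall in $\Inv(b)$ is disjoint from $H\cup H'$.
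\end{definition}

The inverse of a barrier is a barrier.

\begin{prop}\label{exists}
Barriers exist. If $J=S_0-\{s\}$ and $W_J$ is infinite, there is a barrier $b$ such that $b$ and $b^{-1}$ both have prefixes in $W_J$ longer than any prescribed bound.
\end{prop}

\begin{proof}
By density of axes, there is a loxodromic $g\in W_0$ whose axis $\Gamma$ passes through an interior point $o$ of $C$. No wall contains $\Gamma$. The set $\Inv(g^k)$ consists of the walls crossing the segment $[o,g^ko]$, so $\ell(g^k)=k\ell(g)$. Proper standard parabolic subgroups fix a point or preserve a horosphere, so $g^k$ has support $S_0$ for $k\geq1$.

We claim that the orthogonal projections of the walls to $\Gamma$ have diameter at most some constant $\eta$. This holds for walls at distance at least $1$ from $\Gamma$, because a geodesic segment whose endpoints have distant projections passes close to $\Gamma$. The other walls form finitely many orbits under $\langle g\rangle$. Suppose one of them, $H$, has unbounded projection. Then $H$ is asymptotic to an end of $\Gamma$, so $g^jH$ meets a fixed ball about $o$ for infinitely many $j$. By local finiteness, a nonzero power of $g$ preserves $H$. Then $H$ contains $\Gamma$, a contradiction.

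If $H$ meets $H'$, the projection of $H\cup H'$ has diameter at most $2\eta$. The walls that meet both $H\cup H'$ and $\Gamma$ therefore cross $\Gamma$ within an interval of length $4\eta$. So $b=g^k$ is a barrier for all large $k$.

For the last assertion, note that the chambers $xC$ with $x\in W_J$ cover a horoball. A geodesic that is horizontal at a sufficiently high interior point of $C$ crosses as many walls as we wish, in each direction, before leaving this horoball. Choose $\Gamma$ close to such a geodesic and take $k$ large.
\end{proof}

Fix a barrier $b$.

\begin{lem}\label{barrier}
Suppose that $xb$ and $by$ are reduced. Then:
\begin{enumerate}
\item $xby$ is reduced;
\item $xby$ and $xb$ have the same left descents;
\item if $z$ is a prefix of $xby$, then $x$ is a prefix of $z$ or $z$ is a prefix of $xb$.
\end{enumerate}
\end{lem}

\begin{proof}
Concatenate minimal galleries from $C$ to $xC$, from $xC$ to $xbC$, and from $xbC$ to $xbyC$. Each wall crossed by the middle part is crossed only once by the whole gallery, so it separates the first part from the last. If $H$ and $H'$ meet or coincide, one of these walls is disjoint from the connected set $H\cup H'$. Consequently, it is impossible for $H$ to contain a facet of a chamber of the first part while $H'$ contains a facet of a chamber of the last part.

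If (1) fails, some wall is crossed in both the first and the last part. If (2) fails, some wall of $C$ is crossed in the last part. Both are impossible.

If (3) fails, choose $H\in\Inv(x)-\Inv(z)$ and $H'\in\Inv(z)-\Inv(xb)$. They are crossed in the first and last parts, respectively. The chambers $C$, $xC$, $zC$, and $xbyC$ realize all four choices of sides of $H$ and $H'$. So $H$ and $H'$ meet, which is again impossible.
\end{proof}

Let $Z$ be the set of $z$ for which $bzb$ is reduced. It contains $e$, and by Lemma \ref{barrier}(1) it is closed under the reduced product $(z,z')\mapsto zbz'$. Let $\cA$ be the finite set of covers of $b^2$ that belong to $Z$.

\begin{lem}\label{covers}
For $n\geq2$, every cover of $b^n$ is a reduced product $b^iab^{n-2-i}$, where $a$ is a cover of $b^2$ and $0\leq i\leq n-2$. If $1\leq i\leq n-3$, then $a\in\cA$. Moreover, $\cA\neq\emptyset$.
\end{lem}

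\begin{proof}
A cover is a reduced product $zsz'$ with $b^n=zz'$ reduced. Take $i\leq n-2$ maximal such that $b^i$ is a prefix of $z$. Then $z$ is a prefix of $b^{i+2}$, either because $i=n-2$ or by Lemma \ref{barrier}(3) with $x=b^{i+1}$. This proves the first two claims. If $\cA$ were empty, the elements $b^n$ would have boundedly many covers, contrary to Theorem \ref{proper}.
\end{proof}

\subsection{Bounded Stretching}

For $a\in\cA$ and $\mathbf p=(p_0,\dots,p_m)\in Z^{m+1}$, define the reduced product
$$X_{a,\mathbf p}(A)=p_0\,(b\epsilon_1b)\,p_1\,(b\epsilon_2b)\cdots(b\epsilon_mb)\,p_m,\qquad
\epsilon_k=\begin{cases}a&\text{if }k\in A,\\ b^2&\text{if }k\notin A.\end{cases}$$
When $p_k=b^{d_k-4}$ with $d_k\geq4$, we write $X(a;d_0,\dots,d_m)$ for this map and call the $d_k$ its \textbf{gaps}. Put $n=d_0+\dots+d_m$. The value at $\emptyset$ is $b^{n-4}$, and the value at $\{k\}$ is
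\begin{equation}\label{site}
b^{i-3}\,a\,b^{n-i-3},\qquad i=d_0+\dots+d_{k-1}.
\end{equation}
We call $i$ the \textbf{site} of this element.

\begin{thm}\label{stretch}
The maps $X_{a,\mathbf p}$ are cubes. There are integers $h,K\geq4$ such that $X(a;d_0,\dots,d_m)$ and $X(a;d'_0,\dots,d'_m)$ are $K$-linked whenever, for all $k$,
$$d_k,d_k'\geq h,\qquad d_k\equiv d_k'\pmod h,\qquad d_k/2\leq d_k'\leq2d_k.$$
\end{thm}

The point is that $K$ depends neither on $m$ nor on the gaps. The proof needs three lemmas. For $p,q\in Z$, write
$$p\sqsubseteq q\quad\text{if}\quad q\bs(pb)=b\ \text{ and }\ (bp)/q=b.$$

\begin{lem}\label{tight}
Let $p,q,p',q'\in Z$.
\begin{enumerate}
\item If $q=p$ or $q$ covers $p$, then $p\sqsubseteq q$. If $p\sqsubseteq q$, then $p\leq q$.
\item If $p\sqsubseteq q$ and $by$ is reduced, then $q\bs(pby)=by$. The mirror also holds.
\item If $p\sqsubseteq q$ and $p'\sqsubseteq q'$, then $pbp'\sqsubseteq qbq'$.
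\end{enumerate}
\end{lem}

\begin{proof}
(1) The case $q=p$ is clear. For a cover, take reduced factorizations $q=q_1sq_2$ and $p=q_1q_2$. Taking residuals of $pb$ by $q_1$, $s$, and $q_2$ in turn gives $q_2b$, $q_2b$, and $b$, since $sq_2b$ is reduced. The mirror computation is the same. Finally, if $q\bs(pb)=b$, then $pb=tb$ with $t\leq q$.

(2) Every element met in computing $q\bs(pb)$ has the final value $b$ as a suffix. By Lemma \ref{barrier}(2), appending $y$ does not change its left descents. So the same letters are removed from $pby$.

(3) Taking residuals of $pbp'b$ by $q$, $b$, and $q'$ in turn gives $bp'b$, $p'b$, and $b$. The mirror computation is the same.
\end{proof}

\begin{lem}\label{transport}
If $p_k\sqsubseteq q_k$ for all $k$, then $X_{a,\mathbf p}\to X_{a,\mathbf q}$. In particular, $X_{a,\mathbf p}$ is a cube.
\end{lem}

\begin{proof}
If $A\subseteq B$, then $X_{a,\mathbf p}(A)\leq X_{a,\mathbf q}(B)$ by the subword property. Suppose this inequality holds with some $k\in A-B$. Then $X_{a,\mathbf p}(\{k\})\leq X_{a,\mathbf q}([m]-\{k\})$. By Lemma \ref{tight}(1) and (3), this reads
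$$P\,(bab)\,P'\leq Q\,b^4\,Q'\qquad\text{with }P\sqsubseteq Q\text{ and }P'\sqsubseteq Q'.$$
By \eqref{adj} and Lemma \ref{tight}(2), we get $babP'\leq b^4Q'$, and then $bab\leq b^4$. This is impossible, since $\ell(bab)=\ell(b^4)+1$.
\end{proof}

Write $p\sim p'$ if $p\sqsubseteq p_1\sqsubseteq q\sqsupseteq p_2\sqsupseteq p'$ for some $p_1,p_2,q\in Z$. This relation is reflexive, symmetric, and compatible with $(z,z')\mapsto zbz'$.

\begin{lem}\label{powers}
There are $0\leq n_1<n_2$ with $b^{n_1}\sim b^{n_2}$.
\end{lem}

\begin{proof}
Fix $a\in\cA$ and put $l=\ell(b)$. For $k\geq1$ let $y_k=(ab)^kb^5$, which has length $k(3l+1)+5l$. Since $b$ has full support, the map $x\mapsto b\bs x$ lowers the length of any $x\neq e$ by at least $1$ and at most $l$. Let $M_k\geq1$ be least such that $R=b^{M_k}\bs y_k$ has length less than $5l$. Then $\ell(R)\geq4l$, so $b$ is a suffix of $R$ by the mirror of Lemma \ref{barrier}(3). Also $lM_k>k(3l+1)$, so
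\begin{equation}\label{loss}
M_k-3k\longrightarrow\infty.
\end{equation}

For $M\geq M_k$, put
$$U=b^{4+M-M_k}y_k,\qquad L=U/(b^M*R),\qquad V=L*b^M*R.$$
Then $U\leq V$ by \eqref{adj}. We have $b^{4+M}\bs U=R$, while $b^{3+M}\bs U$ is longer than $R$. By \eqref{adj}, this gives $L\leq b^4$ and $L\not\leq b^3$. Since $L$ is a prefix of $U$, Lemma \ref{barrier}(3) shows that $b^2$ is a prefix of $L$.

So $V$ has prefix $b^2$ and suffix $b$. Its prefix $Vb^{-1}$ has length greater than $2l$, and hence has prefix $b$, again by Lemma \ref{barrier}(3). We can therefore write $V=bqb$ with $q\in Z$. Likewise $U=bpb$ with $p=b^{3+M-M_k}(ab)^kb^4$.

We claim that $p\sqsubseteq q$. Write $V=TR$, reduced, with $T\leq L*b^M\leq b^{4+M}$. Then
$$R\geq T\bs U\geq b^{4+M}\bs U=R.$$
Writing $R=R'b$, we have $bq=TR'$, and so $q\bs(pb)=(bq)\bs U=R'\bs R=b$. Next write $V=LT'$, reduced, with $T'\leq b^M*R$. Then
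$$L\geq U/T'\geq U/(b^M*R)=L.$$
Writing $L=bL'$, we have $qb=L'T'$, and so $(bp)/q=U/(qb)=L/L'=b$. This proves the claim. With Lemma \ref{tight}, we obtain
$$b^{\,7+M-(M_k-3k)}\sqsubseteq p\sqsubseteq q.$$

The element $q$ depends only on $M$, $L$, and $R$, and both $L$ and $R$ have length less than $5l$. By \eqref{loss}, we can choose more values of $k$, with distinct $M_k-3k$, than there are such pairs $(L,R)$. Use a single large $M$ for all of them. Two of them give the same $q$, and the corresponding powers of $b$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stretch}]
Let $\delta=n_2-n_1$, and let $h\geq n_1+5$ be a multiple of $\delta$. If $1\leq j\leq\lfloor d/h\rfloor$, then $b^{d-4}=(b^{n_1}b)^jb^r$ with $r\geq0$. Hence $b^{d-4}\sim b^{d-4+j\delta}$, and this also holds for $j=0$.

If $h\leq d\leq d'\leq2d$ and $d\equiv d'\pmod h$, then $(d'-d)/\delta$ is an integer of size at most $(2h/\delta)\lfloor d/h\rfloor$. So $b^{d-4}$ and $b^{d'-4}$ are joined by $2h/\delta$ steps of $\sim$. Perform these steps in all gaps at once. Lemma \ref{transport} gives the result with $K=8h/\delta$.
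\end{proof}

\subsection{Unbounded Stretching}\label{long}

Now let $W_0$ be a standard parabolic subgroup of $W$. Call $W_0$ \textbf{extendable} if it is not compact, or if some $s\in S-S_0$ fails to commute with an element of $S_0$.

\begin{prop}\label{extend}
If $W_0$ is extendable, then $b$ can be chosen so that the following holds. For every cube $X=X(a;d_0,\dots,d_m)$ and every $M\geq1$, the cube $X$ is $4$-linked in $W$ to $Xb^M$ if $d_m\geq6$, and to $b^MX$ if $d_0\geq6$.
\end{prop}

\begin{proof}
We treat $Xb^M$. The other claim is its mirror.

Let $J$ be a proper subset of $S_0$, and write $b^3=yr$ with $y\in W^J$ and $r\in W_J$. The element $b$ has support $S_0$, so it is not a suffix of $r$. By the mirror of Lemma \ref{barrier}(3), $r$ is a suffix of $b^2$, so $b$ is a prefix of $y$. Each $X(A)$ ends in $b^3$. By the mirror of Lemma \ref{barrier}(2), the element $Y(A)=X(A)r^{-1}$ has the same right descents as $y$, and thus lies in $W^J$.

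The projection $W\to W^J$ preserves order \cite[Prop.~2.5.1]{BB}. It follows that $Y$ is a cube and
\begin{equation}\label{par}
Y\to Yg\qquad\text{for every }g\in W_J.
\end{equation}
In particular, $Y\to X$. Put $v=rb^M$, so that $Xb^M=Yv$ and the products $Y(A)v$ are reduced.

Case 1: some $s\in S-S_0$ fails to commute with an element of $S_0$. Let $J$ be the set of elements of $S_0$ that commute with $s$. For $t\in J$ we have $Y(A)s\alpha_t=Y(A)\alpha_t>0$. For $t\in S_0-J$, the root $Y(A)s\alpha_t$ has positive $\alpha_s$-coefficient. So $Y(A)s\in W^{S_0}$, and $Y(A)sv$ is reduced.

Since $s$ does not occur in elements of $W_0$, the subword property gives $Y\to Ys$ and $Yv\to Ysv$. Projection to $W^{S_0}$ gives $Ys\to Ysv$. Thus
$$X\leftarrow Y\to Ys\to Ysv\leftarrow Yv.$$

Case 2: $W_0$ is not compact. We work inside $W_0$, and take $J=S_0-\{s\}$ with $W_J$ infinite. We first claim that there is $\kappa$, independent of $b$, such that $s$ is not a right descent of $xg$ whenever $x\in W_0\cap W^J$, $g\in W_J$, and $\ell(g)\geq\kappa$.

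If $s$ is such a descent, then the hemisphere $gH_s$ separates $C$ from $x^{-1}C$. The chamber $x^{-1}C$ then lies under this hemisphere. It also lies over the simplex $D$, because $x\in W^J$. So the Euclidean ball under $gH_s$ meets $D$, which happens for only finitely many $g$. This proves the claim.

The proper standard parabolic subgroups of $W_J$ are finite. So every sufficiently long $g_1\in W_J$ is a reduced product of $\kappa$ elements of support $J$. No element has all of $J$ as left descents, and therefore
\begin{equation}\label{gain}
\ell(g_1*x)\geq\ell(x)+\kappa\qquad\text{for all }x\in W_J.
\end{equation}
Use Proposition \ref{exists} to choose $b$ so that $b$ and $b^{-1}$ have prefixes in $W_J$ that are long enough for this. Then $v=g_1v'$ is reduced for some $g_1\in W_J$ satisfying \eqref{gain}.

Let $x$ be an element of greatest length in $W_J\cap[e,v']$, and put $g=g_1*x$. Then $g\leq v$ and $\ell(g)\geq\ell(x)+\kappa$. Compute $(Y(A)g)/v'$ one letter at a time. By induction, the current element is $Y(A)g'$, where $g=g't$ with $t\in W_J$ and $t\leq v'$. Indeed, this gives $\ell(g')\geq\kappa$, so the letter $s$ removes nothing, while letters of $J$ act as they do on $g'$. Hence
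$$(Y(A)g)/v'=Y(A)\,(g/v').$$
All letters of $g_1$ lie in $J$, so $(Y(A)g)/v=Y(A)\,(g/v)=Y(A)$. By \eqref{adj}, $Yg\to Yv$. With \eqref{par} we obtain
$$X\leftarrow Y\to Yg\to Yv,$$
as required.
\end{proof}

\section{Lower Bounds for the Theory}

Let $W$ have a hyperbolic standard parabolic subgroup $W_0$. Fix $b$, $\cA$, $h$, and $K$ as in Section \ref{geom}. If $W_0$ is extendable, choose $b$ as in Proposition \ref{extend}.

Bruhat order is directed and its lower intervals are finite. A definable set is thus infinite exactly when it has no upper bound, and the quantifier $\exists^\infty$ (``there are infinitely many'') is first-order expressible.

We may also use the generators as parameters. They are the covers of the least element. The subgroup $W_J$ is the set of elements above no generator outside $J$, so the conditions $|W_{\{s,t\}}|=2m_{st}$ are expressible. Any listing of the generators satisfying these conditions differs from the given one by a diagram automorphism, and hence by an automorphism of $(W,\leq)$. So the parameters can be quantified away. In particular, we may quantify over $W_0$.

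\subsection{Frames}

A \textbf{link} is a sequence of $K+1$ intervals such that comparability is a bijection between the atoms of any two consecutive ones. It determines a bijection from the atoms of the first interval to those of the last. Being a link is a first-order condition on the endpoints, and the bijection is uniformly definable from them. By Lemma \ref{cube}, $K$-linked cubes $X$ and $Y$ give a link with bijection $X(\{k\})\mapsto Y(\{k\})$.

For $N\geq2$, let $\Delta_N=\{(j,r):1\leq j\leq r\leq N\}$. We call $r$ the \textbf{row} of $(j,r)$. Equip $\Delta_N$ with two partial injections. The first is the successor map $\sigma$ of the order
$$(1,1),\ (1,2),\ (2,2),\ (1,3),\ (2,3),\ (3,3),\ \dots,$$
and the second is $\tau(j,r)=(j,r+1)$ for $r<N$. Coding arithmetic in monadic logic with such a pair of maps is classical; compare \cite{ER}.

\begin{definition}
A \textbf{frame of size $N$ at $u$} consists of an interval $[u,w]$, with set of atoms $P$, and two links, such that:
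\begin{enumerate}
\item every subset of $P$ has the form $\{p\in P:p\leq x\}$ for some $x\in W$;
\item the links determine partial injections $\sigma,\tau$ of $P$ with $(P,\sigma,\tau)\cong\Delta_N$.
\end{enumerate}
\end{definition}

\begin{lem}\label{frame}
Being a frame, of unspecified size, is a first-order condition. Identify $j\in[N]$ with the atom $(j,j)$ of a frame of size $N$. Then the rows, the set $[N]$, and the relations $i<j$, $i+j=k$, and $ij=k$ on $[N]$ are uniformly definable from the frame.
\end{lem}

\begin{proof}
The set $P$ is finite, and $u$ represents the empty subset. So (1) says that the represented subsets are closed under adding an element, which is first-order. Given (1), we can quantify over subsets of $P$, and hence define transitive closures.

To express (2), first say that $\sigma$ is the successor map of a linear order on $P$. Call the elements outside the image of $\tau$ diagonal. Say that the first and last elements are diagonal and distinct, and divide $P$ into rows by cutting after each diagonal element. Finally, say that $\tau$ is undefined on the last row, and maps every other row increasingly onto the next row with its last element removed. These conditions characterize the structures $\Delta_N$.

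The atom $(j,r)$ is the unique one in the $\tau$-orbit of $(j,j)$ and in the row of $(r,r)$. So two subsets of $P$ code an arbitrary binary relation on $[N]$, and we can quantify over such relations. Now $i+j=k$ says that $[j]$ is in bijection with $[k]-[i]$. Similarly, $ij=k$ says that some map $[k]\to[j]$ has all its fibers in bijection with $[i]$.
\end{proof}

\subsection{Atlases}

A frame at a long element may still be small. To exclude this, we ask a bounded number of frames to account for almost all covers. Put $\Lambda=2h|\cA|$, and let $E$ be $2h$ times the number of covers of $b^2$ in $W_0$.

\begin{definition}
An \textbf{atlas at $u\in W_0$} is a list of $\Lambda$ frames at $u$ such that all but at most $E$ of the covers of $u$ in $W_0$ are atoms of one of these frames.
\end{definition}

This is a first-order condition on a tuple of fixed length.

\begin{prop}\label{atlas}\leavevmode
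\begin{enumerate}
\item For each $N$, only finitely many $u\in W_0$ have an atlas whose frames all have size at most $N$.
\item There are distinct elements $u_N\in W_0$, for $N\geq2$, and atlases $\mathbf S_N$ at $u_N$ whose frames all have size $N$.
\item If $W_0$ is extendable and $N\leq N'$, then for each $i\leq\Lambda$ some link maps the atoms of the $i$th frame of $\mathbf S_N$ onto the first $N$ rows of the $i$th frame of $\mathbf S_{N'}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Such an element has at most $E+\Lambda N(N+1)/2$ covers in $W_0$. Apply Theorem \ref{proper}.

(2) Put $m=N(N+1)/2$, $n=2(m+1)h$, and $u_N=b^{n-4}$. For $a\in\cA$ and $0\leq\rho<h$, take the $m$-dimensional cube
\begin{equation}\label{std}
X\bigl(a;\ h+\rho,\ h,\dots,h,\ (m+2)h-\rho\bigr),
\end{equation}
and also the cube with the reversed list of gaps. This gives $\Lambda$ intervals with least element $u_N$. For each $a$, the sites \eqref{site} of their atoms are all the integers from $h$ to $n-h$ except $n/2$. By Lemma \ref{covers}, at most $E$ covers of $u_N$ in $W_0$ are missed.

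We make \eqref{std} into a frame. For the reversed cubes, number the atoms from the right and reverse the lists below. Condition (1) in the definition of a frame holds for every cube. Identify the atoms, in order, with the elements of $\Delta_N$. By \eqref{site}, the domains and images of $\sigma$ and $\tau$ are the sets of atoms of cubes with the following gaps:
$$\begin{array}{l|ccc}
&\text{first gap}&\text{inner gaps}&\text{last gap}\\ \hline
\text{domain of }\sigma&h+\rho&h&(m+3)h-\rho\\
\text{image of }\sigma&2h+\rho&h&(m+2)h-\rho\\
\text{domain of }\tau&h+\rho&h&(m+N+2)h-\rho\\
\text{image of }\tau&2h+\rho&h\text{ or }2h&(m+3)h-\rho
\end{array}$$
For each map, corresponding gaps are at least $h$, congruent modulo $h$, and within a factor of two, since $N\leq m$. Both maps are increasing, so Theorem \ref{stretch} realizes them by links.

(3) For $N=N'$ use a constant link. Otherwise let $n'$ be the value of $n$ for $N'$. If $X$ is the cube \eqref{std}, then the atoms of $Xb^{n'-n}$ are the first $m$ atoms of the corresponding cube for $N'$. For a reversed cube use $b^{n'-n}X$. Now apply Proposition \ref{extend}.
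\end{proof}

\subsection{Classification}

\begin{thm}\label{main}
Let $(W,S)$ be a Coxeter system of finite rank.
\begin{enumerate}
\item If every irreducible component is finite or affine, then $\Th(W)$ is decidable.
\item If every irreducible component is finite, affine, or compact hyperbolic, and at least one is compact hyperbolic, then $\Th(W)$ has degree $\zero''$.
\item In all other cases $\Th(W)$ has degree $\zero^{(\omega)}$.
\end{enumerate}
\end{thm}

Two reductions remain. We take arithmetic over the positive integers, with addition and multiplication as ternary relations.

\begin{lem}\label{pi2}
If $W$ has a hyperbolic standard parabolic subgroup, then $\Th(W)$ computes $\zero''$.
\end{lem}

\begin{proof}
Every $\Pi_2$ sentence is effectively equivalent to one of the form $\varphi=\forall x\,\exists y\,\psi(x,y)$ in which all quantifiers of $\psi$ are bounded by $y$. Let $f(N)$ be the largest $k$ with $0\leq k\leq N$ such that $\forall x\leq k\ \exists y\leq N\ \psi(x,y)$. The function $f$ is nondecreasing, and it is unbounded exactly when $\varphi$ is true.

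The condition $f(N)>f(N-1)$ is a first-order statement about $([N],<,+,\times)$. By Lemma \ref{frame}, we can compute a sentence over $(W,\leq)$ saying that infinitely many $u\in W_0$ have an atlas in which the size of every frame satisfies this condition. If $\varphi$ is true, the sentence holds by Proposition \ref{atlas}(2). If $\varphi$ is false, only finitely many sizes satisfy the condition, and the sentence fails by Proposition \ref{atlas}(1).
\end{proof}

The second reduction iterates the quantifier $\exists^\infty$, an idea that goes back to \cite{KSW}.

\begin{lem}\label{omega}
If $W$ has an extendable hyperbolic standard parabolic subgroup, then $\Th(W)$ computes $\zero^{(\omega)}$.
\end{lem}

\begin{proof}
Let $\varphi=Q_1x_1\cdots Q_kx_k\,\psi$ be a sentence of arithmetic, with $k\geq1$ and $\psi$ quantifier-free. Write $\varphi(n_1,\dots,n_k)$ for the statement obtained by bounding each $x_j$ by $n_j$. There is a nondecreasing function $G$, with $G(n)\geq n+2$, such that
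\begin{equation}\label{sparse}
\varphi(n_1,\dots,n_k)\iff\varphi\qquad\text{whenever }n_j\geq G(n_{j-1})\text{ for all }j,
\end{equation}
where $n_0=0$. To obtain it, consider each $j$ and each choice of $x_1,\dots,x_{j-1}\leq n$. Make $G(n)$ exceed the least witness (if $Q_j=\exists$) or counterexample (if $Q_j=\forall$) to $Q_jx_j\cdots Q_kx_k\,\psi$, whenever one exists. Then \eqref{sparse} follows by descending induction on $j$. The function $G$ need not be computable, since it is used only to verify the reduction.

Put $L=k\Lambda$, and let $\varphi^\sharp$ be the sentence
$$\exists^\infty v_1\ \exists\mathbf A_1\ \exists^\infty v_2\ \exists\mathbf A_2\ \cdots\ \exists^\infty v_L\ \exists\mathbf A_L\ \ \Omega,$$
where $\mathbf A_t$ ranges over the atlases at $v_t\in W_0$. The formula $\Omega$ says that, for each $i\leq\Lambda$, there are numbers $N_{1,i},\dots,N_{L,i}$ in the $i$th frame of $\mathbf A_L$ such that:
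\begin{itemize}
\item for each $t$, some link maps the atoms of the $i$th frame of $\mathbf A_t$ onto the first $N_{t,i}$ rows of the $i$th frame of $\mathbf A_L$;
\item $\varphi(N_{t_1,i},\dots,N_{t_k,i})$ holds for all $t_1<\dots<t_k$.
\end{itemize}
By Lemma \ref{frame}, $\varphi^\sharp$ is first-order and can be computed from $\varphi$. Since links give bijections, the first condition forces $N_{t,i}$ to be the size of the $i$th frame of $\mathbf A_t$.

Suppose $\varphi$ is true. Put $N_0=0$, and at stage $t$ take $\mathbf A_t=\mathbf S_{N_t}$ for any $N_t\geq G(N_{t-1})$. There are infinitely many choices at each stage. Every resulting sequence satisfies $\Omega$, by Proposition \ref{atlas}(3) and \eqref{sparse}. So $\varphi^\sharp$ holds.

Conversely, suppose $\varphi^\sharp$ holds, and choose witnesses one stage at a time. Infinitely many $v_t$ are available at stage $t$. By Proposition \ref{atlas}(1), we can choose one for which some frame of $\mathbf A_t$, say the $i_t$th, has size at least $G(n)$. Here $n$ is the largest size of any frame chosen earlier, or $0$ if $t=1$. Among $i_1,\dots,i_L$, some index $i$ occurs at least $k$ times, say at $t_1<\dots<t_k$. The sizes $N_{t_1,i},\dots,N_{t_k,i}$ satisfy the hypothesis of \eqref{sparse}, and $\Omega$ gives $\varphi(N_{t_1,i},\dots,N_{t_k,i})$. So $\varphi$ is true.
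\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{tame}.

For (2), the Bruhat order of $W$ is the direct product of the orders of its components. By the Feferman--Vaught theorem \cite{FV}, a sentence about a finite direct product is effectively equivalent to a Boolean combination of sentences about the factors. So $\Th(W)$ is computable from $\zero''$, by Proposition \ref{tame} and Theorem \ref{upper}. Lemma \ref{pi2} gives the reverse reduction.

For (3), take a component that is not finite, affine, or compact hyperbolic, and a hyperbolic standard parabolic subgroup $W_0$ of it. If $W_0$ is compact, it is not the whole component, so some generator outside $S_0$ is joined to $S_0$ in the diagram. Thus $W_0$ is extendable in either case. Lemma \ref{omega} gives the lower bound, and the upper bound holds because $(W,\leq)$ is computable.
\end{proof}

A structure is \textbf{automatic} if its elements can be encoded by words so that its domain and relations are recognized by synchronous finite automata.

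\begin{cor}
The Bruhat order of $W$ is automatic if and only if every component of $W$ is finite or affine.
\end{cor}

\begin{proof}
Structures interpretable in Presburger arithmetic are automatic, and automatic structures have decidable theories \cite{BlG}. Apply Proposition \ref{tame} and Theorem \ref{main}.
\end{proof}

\subsection*{Further Work}

In case (3) we have determined the degree of the theory, but we have not described the definable relations. It would be interesting to know whether, for irreducible $W$ in this case, the Bruhat order defines the group law with the generators as parameters. We have also not tried to find the least number of quantifier alternations needed for undecidability.

\begin{thebibliography}{KSW}

\bibitem[BG]{BG} G. T. Barkley and C. Gaetz, \emph{Bounded Bruhat intervals and affine Coxeter groups}, arXiv:2606.16894.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

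\bibitem[BlG]{BlG} A. Blumensath and E. Gr\"adel, \emph{Automatic structures}, Proc. LICS 2000, 51--62.

\bibitem[BH]{BH} B. Brink and R. B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993), 179--190.

\bibitem[D]{D} M. J. Dyer, \emph{Bruhat intervals, polyhedral cones and Kazhdan--Lusztig--Stanley polynomials}, Math. Z. 215 (1994), 223--236.

\bibitem[ER]{ER} C. C. Elgot and M. O. Rabin, \emph{Decidability and undecidability of extensions of second (first) order theory of (generalized) successor}, J. Symbolic Logic 31 (1966), 169--181.

\bibitem[FV]{FV} S. Feferman and R. L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. 47 (1959), 57--103.

\bibitem[Ga]{Ga} H. Gaifman, \emph{On local and non-local properties}, Proceedings of the Herbrand Symposium, North-Holland, 1982, 105--135.

\bibitem[Gr]{Gr} M. Gromov, \emph{Hyperbolic groups}, Essays in Group Theory, Springer, 1987, 75--263.

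\bibitem[H]{H} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[KSW]{KSW} G. Kreisel, J. Shoenfield, and H. Wang, \emph{Number theoretic concepts and recursive well-orderings}, Arch. Math. Logik Grundlagenforsch. 5 (1960), 42--64.

\bibitem[KSY]{KSY} O. V. Kudinov, V. L. Selivanov, and L. V. Yartseva, \emph{Definability in the structure of words with the inclusion relation}, Sibirsk. Mat. Zh. 51 (2010), 575--583.

\bibitem[Ku]{Ku} D. Kuske, \emph{Theories of orders on the set of words}, RAIRO Theor. Inform. Appl. 40 (2006), 53--74.

\bibitem[KZ]{KZ} D. Kuske and G. Zetzsche, \emph{Languages ordered by the subword order}, arXiv:1901.02194.

\bibitem[Mc]{Mc} R. McNaughton, \emph{Testing and generating infinite sequences by a finite automaton}, Information and Control 9 (1966), 521--530.

\bibitem[MPS]{MPS} B. M\"uhlherr, G. Paolini, and S. Shelah, \emph{First-order aspects of Coxeter groups}, arXiv:2010.13161.

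\bibitem[P]{P} R. J. Parikh, \emph{On context-free languages}, J. ACM 13 (1966), 570--581.

\bibitem[R]{R} J. G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Springer, 2006.

\bibitem[T]{T} W. Thomas, \emph{The theory of successor with an extra predicate}, Math. Ann. 237 (1978), 121--132.

\bibitem[We]{We} A. Welch, \emph{Double affine Bruhat order}, arXiv:1911.07235.

\bibitem[Wi]{Wi} A. Wires, \emph{Complexity in Young's lattice}, arXiv:1907.13360.

\end{thebibliography}

\end{document}
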